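\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\oB}{\mathring{\mathcal B}}
\newcommand{\JB}{{}^J\!B}
\newcommand{\JU}{{}^JU}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\Rn}{\mathbb R_{\geq0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{leftmargin=*,itemsep=\smallskipamount}

\begin{document}

\title[Regularity for twisted flag varieties]{A short proof of the regularity theorem for totally nonnegative twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split real Kac--Moody group and $J$ a set of simple roots. He and Xie proved that the totally nonnegative part of the twisted flag variety $G/{}^JB^+$ is a regular CW complex. Its cells are connected components of real twisted Richardson varieties and have parametrizations of Marsh--Rietsch type.

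We give a short proof of this theorem. The totally nonnegative part is built up by sweeping with one simple root subgroup at a time, and an identity in $SL_2$ determines the limit points added at each step. No canonical bases and no earlier theorems on total positivity are used, so the case of $G/B^+$ is reproved along the way. The proof needs neither shellability nor the Poincar\'e conjecture, and it shows that the closed cells are semi-algebraically homeomorphic to balls.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Total positivity in ordinary and twisted flag varieties}
Throughout, $G$ is a split real Kac--Moody group, minimal and symmetrizable, with opposite Borel subgroups $B^\pm$. Lusztig \cite{L94,L19} attached to $G$ a monoid $G_{\geq0}$. The totally nonnegative part of $G/B^+$ is the closure of the $G_{\geq0}$-orbit of the base point. The Richardson stratification cuts this set into pieces, whose good behaviour is summarized by the following terminology from \cite[Definition 1.1]{HX26}.

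\begin{definition}
Given a stratified real ind-variety $X=\bigsqcup X_\alpha$ and $Y\subseteq X(\BR)$, put $Y_\alpha=Y\cap X_\alpha$. Then $Y$ is a \emph{remarkable polyhedral space} if every nonempty $Y_\alpha$
\begin{enumerate}
\item is a connected component of $X_\alpha(\BR)$,
\item is a semi-algebraic cell of dimension $\dim X_\alpha$, and
\item has as its Hausdorff closure the union of those $Y_\beta$ for which $X_\beta$ lies in the closure of $X_\alpha$.
\end{enumerate}
It has the \emph{regularity property} if each such pair $(\overline{Y_\alpha},Y_\alpha)$ is homeomorphic to the pair formed by a closed ball and its interior.
\end{definition}

For $G/B^+$ with $G$ reductive, (1)--(3) are due to Rietsch \cite{Ri99,Ri06}, the parametrization of the cells to Marsh and Rietsch \cite{MR04}, and regularity to Galashin, Karp and Lam \cite{GKL22}. Bao and He \cite{BH21,BH24} extended all of these to Kac--Moody groups.

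For a set $J$ of simple roots, let $\JB^+$ be obtained from $B^+$ by reversing the roots of the Levi subgroup $L_J$. The \emph{twisted flag variety} $\CB^J=G/\JB^+$ is stratified by the intersections of $B^+$-orbits with $B^-$-orbits. Its totally nonnegative part $\CB^J_{\geq0}$ is again the closure of the $G_{\geq0}$-orbit of the base point.

\begin{theorem}[He--Xie {\cite[Theorem 1.3]{HX26}}]\label{thm:intro}
For every $J$, the space $\CB^J_{\geq0}$ is a remarkable polyhedral space and has the regularity property.
\end{theorem}

The purpose of this paper is to give a short proof. What we prove is Theorem \ref{thm:main}, which also contains the parametrization and the product structure of \cite[\S4.3]{HX26}.

\subsection{Difficulty and strategy}
Since $\CB^J_{\geq0}$ is defined as a closure, the difficulty is to decide which limit points occur. For $G/B^+$ this has been done with the canonical basis. The proof in \cite{HX26} takes that case as input. It then compares explicit candidate sets with the cells, for three successively larger families of strata.

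We instead find the limit points one simple root at a time. If $Z$ is closed and stable under $T_{>0}$ and $x_i(\Rn)$, then
\begin{equation}\label{eq:intro}
\overline{y_i(\Rn)Z}=y_i(\Rn)Z\ \cup\ \dot s_iZ^\infty,\qquad\text{where } Z^\infty=\{z\mid x_i(\BR)z\subseteq Z\}.
\end{equation}
Suppose that $Z$ meets the strata in connected components, and that these lie in the expected translates of the big cell. Then $Z^\infty$ is an explicit union of these components, and we can read off from \eqref{eq:intro} that the larger set has the same two properties. The new pieces are visibly open in their strata. They are closed there because the left side of \eqref{eq:intro} is closed. This one induction, carried out in \S\ref{sec:adm}, treats all strata together. The parametrization and the closure relations follow directly.

For regularity, we show that each translate of the big cell that meets a closed cell meets it in a half-space. All our maps are semi-algebraic. In this category, a compact manifold whose interior is $\BR^n$ is a ball, by the theorem of Shiota and Yokoi \cite{SY84} and basic PL topology. This replaces both the shellability theorems and the generalized Poincar\'e conjecture.

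\subsection{Relation to earlier work}
The decomposition of the charts in \S\ref{sec:charts} goes back to \cite{KL79,KWY13}, and the rank one recursion for Richardson varieties to Deodhar \cite{De85}. The insight that connected components contained in the charts have a product structure is due to Bao and He \cite{BH24}, and \S\ref{sec:product} is their argument. The use of links and cones in \S\ref{sec:links} follows \cite{FS00,GKL22,BH24}. Two of our $SL_2$ computations have counterparts in the proof of He and Xie: letting the first parameter tend to infinity \cite[\S4.5, \S4.11]{HX26}, and checking containment in the charts \cite[\S4.6, \S4.9]{HX26}. No novelty is claimed for Lemma \ref{lem:ball}; compare \cite{Dem09,Sh13}, and \cite[Lemma 2.7]{Lam26} for a topological version based on the Poincar\'e conjecture.

Our contribution is the exact formula \eqref{eq:intro}, the induction on closed sets that it makes possible, and the observation that Lemma \ref{lem:ball} suffices for regularity.

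\section{Preliminary}

\subsection{Kac--Moody groups}
Fix a pinning $(T,B^+,B^-,x_i,y_i;\,i\in I)$. We write $U^\pm$ for the unipotent radicals of $B^\pm$, $U_\alpha$ for the subgroup attached to a real root $\alpha$, and $G_i$ for the image of $SL_2$ attached to $i$. The Weyl group $W$ has length function $\ell$ and Bruhat order $\leq$. The Chevalley involution $\omega$ exchanges $x_i(a)$ with $y_i(a)$ and inverts $T$. The monoid $G_{\geq0}$ is generated by the identity component $T_{>0}$ of $T(\BR)$ and all $x_i(a),y_i(a)$ with $a\geq0$.

The flag varieties below do not depend on the choice of root datum. So we assume that the simple roots are linearly independent, and fix a cocharacter $\mu$ with $\langle\alpha_i,\mu\rangle<0$ for all $i$.

We lift $s_i$ to $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, as in \cite{MR04}. This is the inverse of the lift in \cite{HX26}; the choice matters only for the signs in Theorem \ref{thm:main} (2). Multiplication in $SL_2$ gives $y_i(a)\dot s_i=\dot s_ix_i(-a)$ and
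\begin{equation}\label{eq:sl2}
y_i(a)=x_i(a^{-1})\,\dot s_i\,x_i(a)\,\alpha_i^\vee(a)\qquad(a\neq0).
\end{equation}

\subsection{Twisted flag varieties}\label{sec:twisted}
Fix $J\subseteq I$. Let $P_J^\pm=L_J\ltimes U_{P_J^\pm}$ be the standard parabolic subgroups, and put $B_J^\pm=B^\pm\cap L_J$ and $U_J^\pm=U^\pm\cap L_J$. Then $\JB^+=B_J^-U_{P_J^+}$, and we set $\JU^-=U_J^+U_{P_J^-}$. Write $w=w^Jw_J$, with $w_J\in W_J$ and $w^J$ minimal in $wW_J$. The twisted Bruhat order, denoted $\leq^J$ in \cite{HX26}, is given by
\[
v\preceq w\iff v^Ju\leq w^J\text{ and }w_J\leq u^{-1}v_J\text{ for some }u\in W_J .
\]
Put $\ell^J(w)=\ell(w^J)-\ell(w_J)$ and $d(v,w)=\ell^J(w)-\ell^J(v)$. Comparing lengths in the definition shows that intervals are finite and that $d(v,w)>0$ for $v\prec w$. It also shows that $W_J$ is a lower set, on which $\preceq$ is the reverse of $\leq$.

We drop $J$ from the notation and write $\CB=G/\JB^+$, with base point $o$. Put
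\[
p_w=\dot wo,\qquad \oB_w=B^+p_w,\qquad \oB^v=B^-p_v,\qquad \oB_{v,w}=\oB^v\cap\oB_w .
\]
We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item (See \cite[Chapter VII]{Kum02} for the base and the fibre.) The ind-variety $\CB$ is a bundle over $G/P_J^+$ with fibre $L_J/B_J^-$. It is an increasing union of real projective varieties, each lying over finitely many Schubert cells of $G/P_J^+$. The groups $T$ and $G_i$ act algebraically. The big cell $\JU^-o\simeq\JU^-$, which is the product of the big cells of the base and the fibre, is open and ind-affine.
\item (Billig--Dyer \cite[Corollary 1 and Theorem 4]{BD94}.) We have $\CB=\bigsqcup_w\oB_w=\bigsqcup_v\oB^v$. The Zariski closures of these orbits are $\CB_w=\bigsqcup_{w'\preceq w}\oB_{w'}$ and $\CB^v=\bigsqcup_{v\preceq v'}\oB^{v'}$.
\item The closed fibre $L_Jo$ equals $\bigsqcup_{w\in W_J}\oB_w$, and $U_{P_J^+}$ acts trivially on it. The involution $\omega$ identifies the ordinary flag variety $L_J/B_J^+$ with $L_Jo$. For $w\leq v$ in $W_J$, it takes the open Richardson variety indexed by $(w,v)$ to $\oB_{v,w}$. It takes the translate of the big cell by $r\in W_J$ to $\dot rU_J^+o$.
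\end{enumerate}
Several inductions below start from $w\in W_J$. Each is run twice. The first run is for $J=\emptyset$, where $L_Jo$ is a point. By (c), the result of the first run for the group $L_J$ is the base case for arbitrary $J$.

The set $\CB(\BR)$ has the direct limit of the Hausdorff topologies of the projective varieties in (a), so a sequentially closed subset is closed. A bar denotes closure in this topology, and $\CB_{\geq0}=\overline{G_{\geq0}o}$. By the choice of $\mu$,
\begin{equation}\label{eq:limit}
\lim_{t\to0}\mu(t)z=p_v\quad(z\in\oB^v),\qquad \lim_{t\to\infty}\mu(t)z=p_w\quad(z\in\oB_w).
\end{equation}

\subsection{Charts}\label{sec:charts}
For $r\in W$, put $N_r=\dot r\,\JU^-\dot r^{-1}$ and $N_r^\pm=N_r\cap U^\pm$. The \emph{chart} at $r$ is the open set $O_r=N_rp_r=\dot r\,\JU^-o$.

Multiplication $N_r^\pm\times N_r^\mp\to N_r$ and the orbit maps $N_r^+\to\oB_r$, $N_r^-\to\oB^r$ are isomorphisms. For $J=\emptyset$ these are the usual factorizations. The general case follows from those for $r^J$ in $G$ and for $r_J$ in $L_J$. Indeed, with $a=r^J$, the group $\dot a^{-1}N_r\dot a$ is $U_{P_J^-}\rtimes\dot r_JU_J^+\dot r_J^{-1}$. One factors the first group according to $\dot a^{-1}U^\pm\dot a$, and the second according to $U_J^\pm\subseteq\dot a^{-1}U^\pm\dot a$. So the action gives isomorphisms
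\begin{equation}\label{eq:charts}
N_r^-\times\oB_r\xrightarrow{\ \sim\ }O_r\xleftarrow{\ \sim\ }N_r^+\times\oB^r .
\end{equation}
Let $\sigma_r:O_r\to\oB_r\times\oB^r$ be the pair of projections to the second factors. It is $T$-equivariant. It sends $z\in\oB_r$ to $(z,p_r)$ and $z\in\oB^r$ to $(p_r,z)$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item The map $\sigma_r$ is an isomorphism, and it takes $\oB_{v,w}\cap O_r$ onto $\oB_{v,r}\times\oB_{r,w}$.
\item If $\oB_{v,w}\neq\emptyset$, then $v\preceq w$. If $\oB_{v,w}$ meets $O_r$, then $v\preceq r\preceq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g\in N_r^+$ and $h\in N_r^-$, there are unique $g_1\in N_r^-$ and $h_1\in N_r^+$ with $gh^{-1}=g_1^{-1}h_1$. Then $g_1gp_r=h_1hp_r$ is the unique preimage of $(gp_r,hp_r)$. The first component of $\sigma_r$ preserves $B^-$-orbits and the second preserves $B^+$-orbits. This proves (1). If $\oB_{v,w}\neq\emptyset$, then $p_v\in\CB_w$ by \eqref{eq:limit}, so $v\preceq w$. The last claim now follows from (1).
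\end{proof}

\subsection{Rank one computations}\label{sec:rankone}
When $i\in I$ is fixed, we write $s,x,y,\alpha^\vee$ for $s_i,x_i,y_i,\alpha_i^\vee$.

Exactly one of $p_r,p_{sr}$ is fixed by $U_{\alpha_i}$. If it is $p_r$, then $y(a)p_r\in\oB_{sr}$ for $a\neq0$ by \eqref{eq:sl2}, and so $r\prec sr$. Hence $r$ and $sr$ are always comparable. We denote the smaller by $r^-$ and the larger by $r^+$. We have $d(r^-,r^+)=1$, because either $sr^J$ is again a minimal coset representative, or $sr^J=r^Js_j$ with $j\in J$.

\begin{lemma}\label{lem:rankone}
Suppose that $r\prec sr$.
\begin{enumerate}
\item The chart $O_r$ is stable under $U_{-\alpha_i}$, and $O_{sr}=\dot sO_r$ is stable under $U_{\alpha_i}$.
\item The sets $\oB_r\sqcup\oB_{sr}$ and $\oB^r\sqcup\oB^{sr}$ are $G_i$-stable. Moreover, $\oB_{sr}\setminus O_r=\dot s\oB_r$ and $\oB^r\setminus O_{sr}=\dot s\oB^{sr}$.
\item For all $v,w\in W$, we have isomorphisms
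\begin{align*}
\mathbb G_m\times\oB_{v,r}&\longrightarrow\oB_{v,sr}\cap O_r,&(a,z)&\longmapsto y(a)z,\\
\mathbb G_m\times\oB_{sr,w}&\longrightarrow\oB_{r,w}\cap O_{sr},&(a,z)&\longmapsto x(a)z.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U_{\alpha_i}$ fixes $p_r$, we have $U_{-\alpha_i}\subseteq N_r^-$ and $U_{\alpha_i}\subseteq N_{sr}^+$. This gives (1).

Write $U^+=U_{\alpha_i}V$, where $V$ is the unipotent radical of the minimal parabolic subgroup $G_iB^+$. As $G_i$ normalizes $V$, we get $\oB_r=Vp_r$ and $\oB_{sr}=U_{\alpha_i}\dot s\oB_r$. Thus $\oB_r\sqcup\oB_{sr}=G_i\oB_r$, and by \eqref{eq:sl2},
\[
\oB_{sr}=y(\mathbb G_m)\oB_r\ \cup\ \dot s\oB_r .
\]
The first set on the right lies in $O_r$. The second misses $O_r$, because $\oB_r$ misses $O_{sr}$ by Lemma \ref{lem:chart} (2). By \eqref{eq:charts}, the map $(a,z)\mapsto y(a)z$ is an isomorphism from $\mathbb G_m\times\oB_r$ onto the first set, and it preserves $B^-$-orbits. This proves half of (2) and (3). The other half follows by exchanging $x$ with $y$, $U^+$ with $U^-$, and $r$ with $sr$.
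\end{proof}

We call a pair $v\preceq w$ \emph{rigid} (with respect to $i$) if $sv\not\preceq w$. Part (1) of the next lemma is the usual lifting property; see \cite{Dy92}.

\begin{lemma}\label{lem:rigid}
Suppose that $v\preceq w$.
\begin{enumerate}
\item We have $v^-\preceq w^-$ and $v^+\preceq w^+$.
\item If $(v,w)$ is rigid, then $v\prec sv$ and $w\prec sw$, the stratum $\oB_{v,w}$ is stable under $U_{\alpha_i}$, and $\dot s\oB_{v,w}=\oB_{sv,sw}$.
\item The stratum $\oB_{v,w}$ is a variety of dimension at most $d(v,w)$. Hence the finite union of strata $\CB^v\cap\CB_w$ is a projective variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:rankone} (2), $\CB_{w^+}$ is $G_i$-stable. It contains $p_v$, hence $p_{v^+}$. Likewise $\CB^{v^-}$ contains $p_{w^-}$.

(2) Clearly $v\prec sv$, and then $w\prec sw$ by (1). Since $\oB_{sv,w}=\emptyset$, we have $\oB_{v,w}=\oB_w\cap(\oB^v\sqcup\oB^{sv})$, which is stable under $U_{\alpha_i}$. For the same reason, Lemma \ref{lem:rankone} (2) and (3) give $\oB_{sv,sw}\subseteq\dot s\oB_w$ and $\oB_{v,w}\subseteq\dot s\oB^{sv}$. The first inclusion yields $\oB_{sv,sw}\subseteq\dot s\oB_{v,w}$, and the second yields the reverse inclusion.

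(3) We induct on $\ell(w^J)$, with the base case supplied by \S\ref{sec:twisted} (c). If $sw^J<w^J$, then $sw\prec w$. By Lemma \ref{lem:rankone}, $\oB_{v,w}$ is contained in $y(\mathbb G_m)\oB_{v,sw}\cup\dot s\oB_{v,sw}\cup\dot s\oB_{sv,sw}$. Each of these sets has dimension at most $d(v,w)$.
\end{proof}

\subsection{Topological results}
The symbol $\cong$ denotes a semi-algebraic homeomorphism. We need three classical results.
\begin{enumerate}[label=(T\arabic*)]
\item A compact semi-algebraic set has a semi-algebraic triangulation compatible with finitely many given semi-algebraic subsets \cite[Theorem 9.2.1]{BCR98}.
\item Compact polyhedra that are semi-algebraically homeomorphic are PL homeomorphic \cite{SY84}.
\item The boundary of a compact PL manifold has a PL collar. The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball \cite[Corollaries 2.26 and 3.13]{RS72}.
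\end{enumerate}
Call a pair $(C,Y)$ a \emph{half-space} of dimension $n$ if $(C,Y)\cong(\BR^{n-1}\times\Rn,\ \BR^{n-1}\times\Rp)$. The product of a half-space with $\BR^k$ is a half-space. So is the product of two half-spaces, since complex squaring takes a quadrant to a half-plane.

\begin{lemma}\label{lem:ball}
Let $K$ be a compact semi-algebraic set and $Y\subseteq K$ an open subset with $Y\cong\BR^n$, where $n\geq1$. Suppose that each point of $K\setminus Y$ has an open neighbourhood $O$ such that $(O,O\cap Y)$ is a half-space of dimension $n$. Then $(K,Y)$ is semi-algebraically homeomorphic to a closed $n$-ball and its interior.
\end{lemma}

\begin{proof}
Choose finitely many subsets $Q_j\cong[0,1]^n$ whose interiors in $K$ cover $K$. Triangulate $K$ compatibly with them. By (T2) each $Q_j$ is a PL ball. So $K$ is a PL manifold, with boundary $A=K\setminus Y$.

Let $\hat K$ be the polyhedron obtained by attaching to $K$ the cone over $A$, with apex $p$. Stretching a PL collar of $A$ gives $\hat K\setminus\{p\}\cong Y\cong\BR^n$. Passing to one-point compactifications adds one point to the graph of this homeomorphism, so $\hat K\cong S^n$. By (T2), $\hat K$ is a PL sphere. The attached cone is the closed star of $p$, hence a PL $n$-ball. By (T3), $K$ is a PL $n$-ball, and its interior is $Y$.
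\end{proof}

\section{Admissible Subsets}\label{sec:adm}

From now on we work with real points, and omit $(\BR)$ from the notation. For $Z\subseteq\CB$, put $Z_{v,w}=Z\cap\oB_{v,w}$.

\subsection{Main result of this section}

\begin{definition}
Let $D$ be a lower set of $(W,\preceq)$. A closed subset $Z$ of $\CB$ contained in $\bigsqcup_{w\in D}\oB_w$ is \emph{admissible over $D$} if
\begin{enumerate}[label=(A\arabic*)]
\item $Z$ is stable under $T_{>0}$ and under $x_j(\Rn)$ for all $j\in I$;
\item $Z_{v,w}$ is a connected component of $\oB_{v,w}$ whenever $v\preceq w\in D$;
\item $Z_{v,w}\subseteq O_r$ whenever $v\preceq r\preceq w\in D$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:adm}
The set $\CB_{\geq0}$ is admissible over $W$.
\end{theorem}

In \S\S\ref{sec:sweep}--\ref{sec:step} we fix $i\in I$ and use the notation of \S\ref{sec:rankone}. For $Z\subseteq\CB$, put
\[
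Z^\infty=\{z\in\CB\mid x(\BR)z\subseteq Z\}.
\]

\subsection{The closure of a sweep}\label{sec:sweep}

\begin{lemma}\label{lem:sweep}
If $Z$ is closed and satisfies \textup{(A1)}, then $\overline{y(\Rn)Z}=y(\Rn)Z\cup\dot sZ^\infty$.
\end{lemma}

\begin{proof}
Let $z\in Z^\infty$. For $a>0$, formula \eqref{eq:sl2} gives
\[
x(a^{-1})\dot sz=y(a)\,\alpha^\vee(a^{-1})\,x(-a)z\in y(a)Z .
\]
Letting $a\to\infty$, we see that $\dot sz\in\overline{y(\Rn)Z}$.

It remains to show that the right side is sequentially closed. Since $Z^\infty$ is closed, it suffices to consider a convergent sequence $y(a_n)z_n\to z$ with $z_n\in Z$ and $a_n\to a\in[0,\infty]$. If $a<\infty$, then $z_n\to y(-a)z$, so $z\in y(a)Z$. If $a=\infty$, then \eqref{eq:sl2} gives $x(a_n)\alpha^\vee(a_n)z_n\to\dot s^{-1}z$. Hence, for every $b\in\BR$,
\[
x(b)\dot s^{-1}z=\lim_{n\to\infty}x(a_n+b)\,\alpha^\vee(a_n)z_n\in Z,
\]
because $a_n+b>0$ for large $n$. Thus $z\in\dot sZ^\infty$.
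\end{proof}

\subsection{The pieces of an admissible subset}
Suppose that $w\prec sw$ and $v\preceq sw$. Then $v^-\preceq w$ by Lemma \ref{lem:rigid} (1). So exactly one of the following holds: $v\preceq w$, or $(sv,w)$ is a rigid pair.

\begin{lemma}\label{lem:pieces}
Let $Z$ be admissible over $D$.
\begin{enumerate}
\item If $v\prec sv\preceq w\in D$, then $Z_{v,w}=x(\Rp)Z_{sv,w}$.
\item If $v\preceq w\in D$, then $x(\Rp)Z_{v,w}\subseteq Z_{v^-,w}$.
\item The set $Z^\infty$ is the union of the $Z_{v,w}$ with $(v,w)$ rigid.
\item If $w\prec sw\in D$ and $v\preceq sw$, then
\[
Z_{v,sw}=\begin{cases}y(\Rp)Z_{v,w}&\text{if }v\preceq w,\\ \dot sZ_{sv,w}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:rankone} (3), $x(\Rp)Z_{sv,w}$ is a connected component of $\oB_{v,w}\cap O_{sv}$. By (A1) it lies in $Z_{v,w}$. By (A2) and (A3), $Z_{v,w}$ is a connected subset of $\oB_{v,w}\cap O_{sv}$. So the two sets are equal.

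(2) and (3). If $(v,w)$ is rigid, then $v=v^-$, and $x(\BR)$ preserves $\oB_{v,w}$ by Lemma \ref{lem:rigid} (2). It therefore preserves the component $Z_{v,w}$. This gives (2), and shows that $Z_{v,w}\subseteq Z^\infty$.

If $(v,w)$ is not rigid, then $v^+\preceq w$. By (1), any $z\in Z_{v,w}$ is of the form $x(a)z'$ with $a\geq0$ and $z'\in Z_{v^+,w}$. So (2) follows from (1). By Lemma \ref{lem:rankone} (3), the point $x(-1)z'$ lies in $\oB_{v^-,w}$ but not in $x(\Rp)Z_{v^+,w}=Z_{v^-,w}$. It is thus not in $Z$, and so $z\notin Z^\infty$.

(4) Suppose first that $v\preceq w$. By (A2) and (A3), $Z_{v,sw}$ is a connected component of $\oB_{v,sw}\cap O_w$. By Lemma \ref{lem:rankone} (3), it equals $y(\epsilon\Rp)C$ for a sign $\epsilon$ and a component $C$ of $\oB_{v,w}$. Since $Z$ is closed, $C\subseteq Z$, and so $C=Z_{v,w}$. Assume that $\epsilon=-1$, and take $z\in C$. By (2) and (A3), the point $x(1)y(-1)z$ lies in $Z_{v^-,sw}\subseteq O_w$. By \eqref{eq:sl2} it also lies in $\dot s\oB_w$, which misses $O_w$. This is a contradiction, so $\epsilon=1$.

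Now suppose that $(sv,w)$ is rigid. By Lemma \ref{lem:rigid} (2), $C=\dot s^{-1}Z_{v,sw}$ is a component of $\oB_{sv,w}$, and it is stable under the connected group $x(\BR)T_{>0}$. By \eqref{eq:sl2} and (A1), we have $y(a)C=x(a^{-1})\dot sC\subseteq Z$ for $a>0$. Letting $a\to0$ gives $C\subseteq Z$, so $C=Z_{sv,w}$.
\end{proof}

\subsection{The induction step}\label{sec:step}

\begin{proposition}\label{prop:step}
If $Z$ is admissible over $D$, then $Z'=\overline{y(\Rn)Z}$ is admissible over $D'=D\cup sD$.
\end{proposition}

\begin{proof}
We have $w\in D'$ if and only if $w^-\in D$. So $D'$ is a lower set by Lemma \ref{lem:rigid} (1). Also $Z'\subseteq G_iZ\subseteq\bigsqcup_{w\in D'}\oB_w$ by Lemma \ref{lem:sweep}.

\smallskip\noindent\textbf{Property (A1).} The torus $T_{>0}$ normalizes $y(\Rn)$, and $x_j(a)$ commutes with $y(b)$ for $j\neq i$. For $a,b\geq0$ we have
\[
x(a)y(b)=y\big(\tfrac b{1+ab}\big)\,\alpha^\vee(1+ab)\,x\big(\tfrac a{1+ab}\big).
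\]
Hence $y(\Rn)Z$ satisfies (A1), and so does its closure.

\smallskip\noindent\textbf{Property (A2).} Let $w\in D$ with $w\prec sw$. Consider the $G_i$-stable set $E=\oB_w\sqcup\oB_{sw}$ and its subset
\[
F=y(\Rn)(Z\cap\oB_w)\ \cup\ \dot s(Z^\infty\cap\oB_w).
\]
Since $y(a)\dot s=\dot sx(-a)$, the set $F$ is stable under $y(\Rn)$. It contains $Z\cap E$ by Lemma \ref{lem:pieces} (3) and (4). Moreover $Z^\infty$ misses $\oB_{sw}$, because no pair $(v,sw)$ is rigid. So Lemma \ref{lem:sweep} gives $Z'\cap E=F$. Sorting $F$ by strata with Lemma \ref{lem:pieces} (3), we obtain
\begin{equation}\label{eq:new}
\begin{aligned}
Z'_{v,w}&=Z_{v,w}&&\text{for }v\preceq w,\\
Z'_{v,sw}&=y(\Rp)Z_{v,w}&&\text{for }v\preceq w,\\
Z'_{sv,sw}&=\dot sZ_{v,w}&&\text{for }(v,w)\text{ rigid}.
\end{aligned}
\end{equation}
Every nonempty stratum of $E$ occurs exactly once in this list. Each set listed is nonempty and connected. It is open in its stratum by Lemmas \ref{lem:rankone} (3) and \ref{lem:rigid} (2). It is closed in its stratum because $Z'$ is closed. This proves (A2).

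\smallskip\noindent\textbf{Property (A3).} There is nothing to prove for the first line of \eqref{eq:new}.

For the second line, let $z\in Z_{v,w}$, $a>0$ and $v\preceq r\preceq sw$. Then $v^-\preceq r^-\preceq w$. If $r=r^-$, then $z\in O_r$, and so $y(a)z\in O_r$ by Lemma \ref{lem:rankone} (1). If $r=r^+$, then Lemma \ref{lem:pieces} (2) gives
\[
x(a)\alpha^\vee(a)z\in Z_{v^-,w}\subseteq O_{sr}.
\]
By \eqref{eq:sl2} and Lemma \ref{lem:rankone} (1), $y(a)z\in x(a^{-1})\dot sO_{sr}=O_r$.

For the third line, let $sv\preceq r\preceq sw$. Then $v\preceq r^-\preceq w$, while $r\not\preceq w$ by rigidity. So $r^-=sr$, and $\dot sZ_{v,w}\subseteq\dot sO_{sr}=O_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}
Let $Z_0=\overline{L_{J,\geq0}\,o}$ and $D_0=W_J$. If $J=\emptyset$, then $Z_0=\{o\}$ is admissible over $D_0$, and the argument below proves the theorem in this case. For general $J$, apply that case to $L_J$. Since $\omega$ preserves $L_{J,\geq0}$, \S\ref{sec:twisted} (c) shows that $Z_0$ is admissible over $D_0$.

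Choose a sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely often, and put
\[
Z_n=\overline{y_{i_n}(\Rn)Z_{n-1}},\qquad D_n=D_{n-1}\cup s_{i_n}D_{n-1}.
\]
By Proposition \ref{prop:step}, $Z_n$ is admissible over $D_n$. Both sequences increase. The $D_n$ are unions of cosets $wW_J$, and they exhaust $W$.

Let $Z=\bigcup_nZ_n$. By (A2), $Z$ meets $\bigsqcup_{w\in D_n}\oB_w$ exactly in $Z_n$. Each of the projective varieties in \S\ref{sec:twisted} (a) lies in $\bigsqcup_{w\in D_n}\oB_w$ for some $n$, so $Z$ is closed. Hence $Z$ is admissible over $W$.

The set $Z$ contains $o$ and is stable under all the generators of $G_{\geq0}$, so $Z\supseteq\CB_{\geq0}$. Conversely, $\CB_{\geq0}$ is closed, is stable under $G_{\geq0}$, and contains $Z_0$. So it contains every $Z_n$. Therefore $Z=\CB_{\geq0}$.\qed

\section{Totally Nonnegative Twisted Flag Varieties}

We write $Y_{v,w}=\CB_{\geq0}\cap\oB_{v,w}$. This is the set denoted by $\CB^J_{v,w,>0}$ in \cite{HX26}.

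\subsection{Main result}\label{sec:main}
We first fix the notation for the parametrization. Let $\underline w=(s_{i_1},\dots,s_{i_n})$ be a reduced expression of $w$, and let $z\leq w$. By \cite[Lemma 3.5]{MR04}, there is a unique sequence $\underline z_+=(t_1,\dots,t_n)$ with $t_k\in\{1,s_{i_k}\}$ and product $z$ such that $t_1\cdots t_{k-1}<t_1\cdots t_{k-1}s_{i_k}$ for all $k$. It is called the \emph{positive subexpression} for $z$. Deleting the first term, or inserting a first term $1$, preserves these inequalities. So by uniqueness:
\begin{enumerate}[label=($*$)]
\item $t_1=1$ if and only if $z\leq s_{i_1}w$, and $(t_2,\dots,t_n)$ is the positive subexpression for $t_1z$ in $(s_{i_2},\dots,s_{i_n})$.
\end{enumerate}
Let $G^-_{\underline z_+,\underline w,>0}$ be the set of products $g_1\cdots g_n$, where $g_k\in y_{i_k}(\Rp)$ if $t_k=1$, and $g_k=\dot s_{i_k}$ otherwise. Let $G^+_{\underline z_+,\underline w,>0}$ be its image under $\omega$, in which the factors are $x_{i_k}(\Rp)$ and $\dot s_{i_k}^{-1}$.

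Next, for $a,b$ in a Coxeter group, the set $M(a)=\{ab'\mid b'\geq b\}$ has a least element (compare \cite[Lemma 1.4]{He07}). To see this by induction on $\ell(a)$, let $a=s_ja'>a'$, and let $m$ be least in $M(a')$. Then $\min(m,s_jm)$ is a lower bound for $M(a)=s_jM(a')$. It belongs to $M(a)$: if $s_jm>m$, then $a'^{-1}\alpha_j$ and $m^{-1}\alpha_j$ are both positive, so $a^{-1}m>a'^{-1}m\geq b$.

For $v\preceq w$, take $a=v_J$ and $b=w_J^{-1}$ in $W_J$. We get a least element $c$ among those $u\in W_J$ with $w_J\leq u^{-1}v_J$. By the definition of $\preceq$, it satisfies $v^Jc\leq w^J$.

\begin{theorem}\label{thm:main}
Let $v\preceq w$ and $d=d(v,w)$.
\begin{enumerate}
\item The set $Y_{v,w}$ is a connected component of $\oB_{v,w}(\BR)$. It lies in $O_r$ whenever $v\preceq r\preceq w$.
\item For all reduced expressions of $w^J$ and of $c^{-1}v_J$, we have
\[
Y_{v,w}=G^-_{\underline{v^Jc}_+,\underline{w^J},>0}\cdot G^+_{\underline{w_J}_+,\underline{c^{-1}v_J},>0}\cdot o .
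\]
The parameters give $\Rp^d\cong Y_{v,w}$, and $\dim\oB_{v,w}=d$.
\item For $v\preceq r\preceq w$, the map $\sigma_r$ restricts to $Y_{v,w}\cong Y_{v,r}\times Y_{r,w}$. Moreover,
\[
\overline{Y_{v,w}}=\bigsqcup_{v\preceq v'\preceq w'\preceq w}Y_{v',w'},
\]
and the closure of $\oB_{v,w}$ is the union of the $\oB_{v',w'}$ over the same pairs.
\item The pair $(\overline{Y_{v,w}},Y_{v,w})$ is semi-algebraically homeomorphic to a closed $d$-ball and its interior.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} is an immediate consequence. Part (1) is Theorem \ref{thm:adm}.

\subsection{Proof of Theorem \ref{thm:main} (2)}\label{sec:param}
We induct on $\ell(w^J)$, with the base case supplied by \S\ref{sec:twisted} (c). Put
\[
S(v,w)=\{z\leq w^J\mid z^{-1}v\in W_J,\ w_J\leq z^{-1}v\}.
\]
This set is nonempty exactly when $v\preceq w$. Its least element is then $z=v^Jc$, and $z^{-1}v=c^{-1}v_J$. Let $s=s_i$ be the first letter of $\underline{w^J}$. Then $sw\prec w$, with $(sw)^J=sw^J$ and $(sw)_J=w_J$. We apply Lemma \ref{lem:pieces} (4) to $\CB_{\geq0}$, and consider two cases.
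\begin{enumerate}[label=(\roman*)]
\item $v\preceq sw$. Then $Y_{v,w}=y(\Rp)Y_{v,sw}\cong\Rp\times Y_{v,sw}$, and $d(v,sw)=d-1$. Some element of $S(v,w)$ is $\leq sw^J$. So $z\leq sw^J$, and $z$ is also least in $S(v,sw)$.
\item $v\not\preceq sw$. Then $Y_{v,w}=\dot sY_{sv,sw}$, and $d(sv,sw)=d$. No element $z'$ of $S(v,w)$ is $\leq sw^J$, so each satisfies $sz'<z'$ and $sz'\leq sw^J$. Hence $S(sv,sw)=sS(v,w)$, and its least element is $sz$.
\end{enumerate}
In both cases the element $z^{-1}v$ is unchanged, and by $(*)$ the factor split off is the first factor of $G^-_{\underline z_+,\underline{w^J},>0}$. This proves the formula and gives $\Rp^d\cong Y_{v,w}$. Together with Lemma \ref{lem:rigid} (3), it gives $\dim\oB_{v,w}=d$.\qed

\smallskip
Every $W$-conjugate of $\mu$ pairs nontrivially with every real root. Moving $\mu(t)$ to the right through the product, we therefore see:
\begin{enumerate}[label=($**$)]
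\item $\mu(t)$ multiplies each parameter of $Y_{v,w}$ by $t^m$, for some integer $m\neq0$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main} (3)}\label{sec:product}
By part (1) and Lemma \ref{lem:chart}, we have $\sigma_r(Y_{v,w})=A\times A'$, where $A$ and $A'$ are connected components of $\oB_{v,r}$ and $\oB_{r,w}$. Components are stable under $T_{>0}$, so $p_r\in\overline{A'}$ by \eqref{eq:limit}. Hence
\[
A=\sigma_r^{-1}(A\times\{p_r\})\subseteq\overline{Y_{v,w}}\subseteq\CB_{\geq0},
\]
and so $A=Y_{v,r}$. In the same way $A'=Y_{r,w}\subseteq\overline{Y_{v,w}}$.

Applying this twice gives $Y_{v',w'}\subseteq\overline{Y_{v,w'}}\subseteq\overline{Y_{v,w}}$ for $v\preceq v'\preceq w'\preceq w$. No other piece meets $\overline{Y_{v,w}}$, since this closure lies in $\CB^v\cap\CB_w$. The same argument applies to the strata, which are nonempty by part (1), with $\oB_{v,r}\times\oB_{r,w}$ in place of $A\times A'$. It works for both the Zariski and the Hausdorff topology.\qed

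\subsection{Links and cones}\label{sec:links}
By Lemma \ref{lem:rigid} (3), $\overline{Y_{v,w}}$ is a compact semi-algebraic set. Put
\[
C^+_{v,w}=\overline{Y_{v,w}}\cap\oB^v=\bigsqcup_{v\preceq r\preceq w}Y_{v,r},\qquad
C^-_{v,w}=\overline{Y_{v,w}}\cap\oB_w=\bigsqcup_{v\preceq r\preceq w}Y_{r,w}.
\]
The chart $O_r$ contains $Y_{v',w'}$ if $v'\preceq r\preceq w'$, and misses it otherwise. So for $v\preceq r\preceq w$, part (3) shows that $\sigma_r$ restricts to
\begin{equation}\label{eq:local}
\overline{Y_{v,w}}\cap O_r\cong C^-_{v,r}\times C^+_{r,w},\qquad C^+_{v,w}\cap O_r\cong Y_{v,r}\times C^+_{r,w}.
\end{equation}
Both maps take $Y_{v,w}$ onto $Y_{v,r}\times Y_{r,w}$.

\begin{proposition}\label{prop:cone}
If $v\prec w$, then $(C^+_{v,w},Y_{v,w})$ and $(C^-_{v,w},Y_{v,w})$ are half-spaces of dimension $d=d(v,w)$.
\end{proposition}

\begin{proof}
We treat $C=C^+_{v,w}$, by induction on $d$. The proof for $C^-_{v,w}$ is symmetric, with $\mu^{-1}$ in place of $\mu$.

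The variety $\oB^v\cap\CB_w$ is finite-dimensional and closed in $O_v$, hence affine, and $C$ is closed in it. Choose nonzero generators $f_1,\dots,f_k$ of its real coordinate ring that vanish at $p_v$ and satisfy $f_j(\mu(t)z)=t^{m_j}f_j(z)$. By \eqref{eq:limit}, every $m_j$ is positive. Then $\nu=\sum_j|f_j|^{1/m_j}$ is a proper continuous semi-algebraic function on $C$. It vanishes only at $p_v$, and $\nu(\mu(t)z)=t\nu(z)$ for $t>0$. Define the \emph{link} to be the compact set $L=\{z\in C\mid\nu(z)=1\}$. It is covered by the charts $O_r$ with $v\prec r\preceq w$.

Fix such an $r$. By \eqref{eq:local} and $(**)$, a rational power of the first parameter of $Y_{v,r}$ is a positive function $\nu'$ on $C\cap O_r$ with $\nu'(\mu(t)z)=t\nu'(z)$. Rescaling by $\mu$ identifies the level sets $\nu=1$ and $\nu'=1$ in $C\cap O_r$, and it preserves strata. Therefore
\[
(L\cap O_r,\ L\cap Y_{v,w})\cong\BR^{d(v,r)-1}\times(C^+_{r,w},Y_{r,w}).
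\]
For $r=w$, this says that $L\cap Y_{v,w}=L\cap O_w\cong\BR^{d-1}$. For $r\prec w$, the right side is a half-space of dimension $d-1$ by induction.

If $d=1$, then $L$ is a point. If $d>1$, Lemma \ref{lem:ball} shows that $L$ is a closed $(d-1)$-ball with interior $L\cap Y_{v,w}$. In either case there is a semi-algebraic homeomorphism $\phi$ from $L$ to the closed upper unit hemisphere in $\BR^d$, taking $L\cap Y_{v,w}$ to the open hemisphere. The map
\[
p_v\longmapsto0,\qquad z\longmapsto\nu(z)\,\phi\big(\mu(\nu(z))^{-1}z\big)\quad(z\neq p_v)
\]
is a proper continuous semi-algebraic bijection $C\to\BR^{d-1}\times\Rn$. It is thus a homeomorphism, and it takes $Y_{v,w}$ onto $\BR^{d-1}\times\Rp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (4)}
If $v=w$, then $Y_{v,w}$ is a point. Suppose that $v\prec w$. The charts $O_r$ with $v\preceq r\preceq w$ cover $\overline{Y_{v,w}}$. By Proposition \ref{prop:cone}, each factor of $C^-_{v,r}\times C^+_{r,w}$ is a half-space or a point, and they are not both points. So by \eqref{eq:local}, the pair $(\overline{Y_{v,w}}\cap O_r,\ Y_{v,w})$ is a half-space of dimension $d$. Since $Y_{v,w}\cong\BR^d$ is open in its closure, Lemma \ref{lem:ball} completes the proof.\qed

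\begin{thebibliography}{KWY13}

\bibitem[BH21]{BH21} H. Bao and X. He, \emph{Flag manifolds over semifields}, Algebra Number Theory 15 (2021).

\bibitem[BH24]{BH24} H. Bao and X. He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. 237 (2024), 1--47.

\bibitem[BD94]{BD94} Y. Billig and M. Dyer, \emph{Decompositions of Bruhat type for the Kac--Moody groups}, Nova J. Algebra Geom. 3 (1994).

\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Dem09]{Dem09} K. M. Demdah, \emph{$h$-cobordism and $s$-cobordism theorems: transfer over semialgebraic and Nash categories, uniform bound and effectiveness}, arXiv:0910.3191.

\bibitem[De85]{De85} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985), 499--511.

\bibitem[Dy92]{Dy92} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals. II. Twisted Bruhat orders}, Contemp. Math. 139 (1992), 141--165.

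\bibitem[FS00]{FS00} S. Fomin and M. Shapiro, \emph{Stratified spaces formed by totally positive varieties}, Michigan Math. J. 48 (2000), 253--270.

\bibitem[GKL22]{GKL22} P. Galashin, S. N. Karp and T. Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022), 513--579.

\bibitem[He07]{He07} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007), 469--503.

\bibitem[HX26]{HX26} X. He and K. Xie, \emph{Total positivity in twisted flag varieties}, arXiv:2602.09350.

\bibitem[KL79]{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KWY13]{KWY13} A. Knutson, A. Woo and A. Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. 20 (2013), 391--400.

\bibitem[Kum02]{Kum02} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

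\bibitem[Lam26]{Lam26} T. Lam, \emph{The amplituhedron is a ball}, arXiv:2612.04015.

\bibitem[L94]{L94} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[L19]{L19} G. Lusztig, \emph{Total positivity in reductive groups, II}, Bull. Inst. Math. Acad. Sin. (N.S.) 14 (2019).

\bibitem[MR04]{MR04} B. R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

\bibitem[Ri99]{Ri99} K. Rietsch, \emph{An algebraic cell decomposition of the nonnegative part of a flag variety}, J. Algebra 213 (1999), 144--154.

\bibitem[Ri06]{Ri06} K. Rietsch, \emph{Closure relations for totally nonnegative cells in $G/P$}, Math. Res. Lett. 13 (2006), 775--786.

\bibitem[RS72]{RS72} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

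\bibitem[Sh13]{Sh13} M. Shiota, \emph{O-minimal Hauptvermutung for polyhedra II}, arXiv:1310.5489.

\bibitem[SY84]{SY84} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.

\end{thebibliography}

\end{document}
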